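\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{proposition}{\indent Proposition}[section]
\newtheorem{remark}{\indent Remark}[section]

\begin{document}
\renewcommand{\proofname}{\bf Proof}

\title{\Large\bf Remarks on the sixth order $Q$-curvature equation\\ on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of X. Chen and F. Hou on prescribing the sixth order $Q$-curvature of a closed Einstein manifold of positive scalar curvature and dimension $n\geq 10$. Earlier proofs expand the energy of a bubble in conformal normal coordinates and then determine the sign of an explicit constant. Here the sign comes from the Laplacian comparison theorem, applied once to each second order factor of the GJMS operator, and no expansion of the energy is needed. The same argument works in dimensions $7$, $8$ and $9$.

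\medskip
\noindent{\bf 2020 MSC:} Primary 53C18, 53C21; Secondary 53C25, 35J35, 35B50.
\end{abstract}

\section{Introduction}

Much of the progress on the fourth order $Q$-curvature problem rests on conditions under which the inverse of the Paneitz-Branson operator preserves positivity (cf. \cite{gm,hy}). For the GJMS operators \cite{gjms} of higher order, this property holds on Einstein manifolds of positive scalar curvature. Chen and Hou \cite{ch} used it to obtain positive solutions of the sixth order equation, after proving an analogue of Aubin's inequality \cite{aubin} by a long computation. The purpose of this note is to show that on such manifolds the positivity of the inverse also yields the inequality.

All manifolds below are smooth and connected. If $(M^n,g)$ is Einstein with scalar curvature $R_g$, the GJMS operator of order six is (cf. \cite{gover} and \cite[Proposition 7.9]{fg})
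\begin{equation}\label{factor}
P_g=\Big(-\Delta_g+\tfrac{(n-6)(n+4)}{4n(n-1)}R_g\Big)\Big(-\Delta_g+\tfrac{(n-4)(n+2)}{4n(n-1)}R_g\Big)\Big(-\Delta_g+\tfrac{n-2}{4(n-1)}R_g\Big).
\end{equation}
This formula is all we use about $P_g$. For $n\geq 7$, the $Q$-curvature of $\tilde g=u^{\frac4{n-6}}g$ is given by $P_gu=\frac{n-6}{2}Q_{\tilde g}u^{\frac{n+6}{n-6}}$. We prove the following result, which is the main theorem of \cite{ch}.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq 10$, be a closed Einstein manifold with $R_g>0$, and let $0<f\in C^\infty(M)$. Suppose that $f$ attains its maximum at a point $p$ where the Weyl tensor $W_g$ does not vanish, and that
\begin{equation}\label{vanish}
\left\{\begin{array}{ll}
\Delta_gf(p)=0 &\hbox{if } n=10,\\
\nabla^kf(p)=0 \hbox{ for } k=2,3,4 &\hbox{if } n\geq 11.
\end{array}\right.
\end{equation}
Then some $u\in C^\infty(M)$ satisfies
\begin{equation}\label{Qeq}
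P_gu=fu^{\frac{n+6}{n-6}},\quad u>0\quad\hbox{in } M.
\end{equation}
\end{theorem}

We know of two earlier proofs. Chen and Hou \cite{ch} start from the full expression of $P_g$ in conformal normal coordinates. They expand each term of the energy of a cut-off bubble, and find that a sum of Beta integrals with mixed signs is negative. Mazumdar and V\'etois \cite{mv} carry out such an expansion for all orders by means of Juhl's formulae, with computer algebra in the last step. Both computations also apply to metrics which are not Einstein, and we make no claim about that case.

Our proof stays in the Einstein metric. We regard a bubble of the round sphere as a function of the distance from $p$, and take as test function the solution $\varphi$ of the linear equation on $M$ with the same right hand side as the bubble. Laplacian comparison shows that $\varphi$ lies above the bubble, and Bishop's inequality controls the volume. Every curvature term then has the favorable sign, so it suffices to keep one of them and bound it crudely from below.

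The ingredients have the following sources. Transplanting a radially decreasing solution from the model space is the method of Cheeger and Yau \cite{cy} for the heat kernel. Manea \cite[Section 2]{manea} applies it to the Green's function of the last factor in \eqref{factor}, and Gursky and Malchiodi \cite{gm2} use a related barrier, together with the Riccati equation, to bound the mass on Einstein four-manifolds. Test functions defined by a linear equation appear in \cite{gm}, and our use of H\"older's inequality comes from the dual functional of Hang and Yang \cite{hy}. That the strict inequality implies existence is known (cf. \cite{ch,maz}). We include a proof by Yamabe's subcritical approximation \cite{yamabe} and the blow-up argument of \cite[Chapter V]{sy}, which avoids the regularity theory at the critical exponent. Apart from \eqref{factor}, we quote only Lieb's sharp Hardy-Littlewood-Sobolev inequality, textbook Riemannian geometry and linear elliptic theory.

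In section \ref{sec2} we construct the test function and bound its energy from below. In section \ref{sec3} we deduce the Aubin type inequality (Proposition \ref{aubin}) and the existence result (Theorem \ref{exist}), which together give Theorem \ref{main}.

\section{Comparison with the round sphere}\label{sec2}

Multiplying $g$, $f$ and $u$ by constants, we assume from now on that
$${\rm Ric}_g=(n-1)g,\qquad f(p)=\max_Mf=1.$$
Unless stated otherwise $n\geq 7$, and integrals over $M$ are taken with respect to $d\mu_g$. Put $2^\sharp=\frac{2n}{n-6}$, $\omega_n={\rm vol}(S^n)$, $a=\frac{n-6}{2}$ and
$$\kappa_1=a(a+5),\quad \kappa_2=(a+1)(a+4),\quad \kappa_3=(a+2)(a+3),\quad \Lambda=\kappa_1\kappa_2\kappa_3.$$
Then \eqref{factor} reads $P_g=L_1L_2L_3$ with $L_j=-\Delta_g+\kappa_j$. Since $\kappa_j>0$, the operator $P_g$ is an isomorphism $C^{6,\alpha}\to C^{0,\alpha}$ and $W^{6,t}\to L^t$ for $0<\alpha<1<t<\infty$. Moreover, the quadratic form $E[u]=\int_MuP_gu$ is equivalent to $\|u\|_{H^3}^2$. The maximum principle, applied to one factor at a time, gives
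\begin{equation}\label{mp}
\phi\in C^6(M),\ P_g\phi\geq 0\quad\Longrightarrow\quad L_2L_3\phi\geq 0,\quad L_3\phi\geq 0,\quad \phi\geq 0,
\end{equation}
and in this case $\phi>0$ unless $\phi\equiv 0$.

Let $r=d_g(p,\cdot)$, so that $r\leq\pi$ by Myers' theorem. A function on $[0,\pi]$ is also viewed as a function on $M$ by composing it with $r$. For $0<\epsilon<\frac12$ define
\begin{equation}\label{w}
w=\frac{\epsilon}{\epsilon^2+(1-\epsilon^2)\sin^2\frac r2}=\frac1{A-B\cos r},\qquad A=\frac{1+\epsilon^2}{2\epsilon},\quad B=\frac{1-\epsilon^2}{2\epsilon}.
\end{equation}
The letters $c,C$ denote positive constants independent of $\epsilon$. The first expression shows that
\begin{equation}\label{wsize}
\frac{c\,\epsilon}{\epsilon^2+r^2}\leq w\leq\frac{C\epsilon}{\epsilon^2+r^2}\quad\hbox{on } [0,\pi].
\end{equation}
As $w$ is Lipschitz on $M$, there is a unique $\varphi\in C^6(M)$ with
\begin{equation}\label{test}
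P_g\varphi=\Lambda w^{\frac{n+6}{2}},
\end{equation}
and $\varphi>0$ by \eqref{mp}. This is our test function.

\begin{proposition}\label{gain}
We have $\int_Mw^n\leq\omega_n$. If $W_g(p)\neq 0$, there exists $\delta\in(0,\frac12)$ such that for all $0<\epsilon<\delta$,
\begin{equation}\label{gaineq}
E[\varphi]\geq\Lambda\int_Mw^n+c\,\epsilon^{n-6}\int_\epsilon^\delta r^{9-n}dr.
\end{equation}
\end{proposition}

The proof needs one lemma on $M$ and one on the sphere. For a unit vector $\xi\in T_pM$, let $\ell(\xi)\leq\pi$ be the distance to the cut point in the direction $\xi$. The polar coordinates $(r,\xi)$ with $0<r<\ell(\xi)$ cover $M$ up to a null set. In these coordinates $d\mu_g=J(r,\xi)\,dr\,d\xi$ and $\partial_r\log J=\Delta_gr$ (cf. \cite[Chapter III]{chavel}). We set
$$m=(n-1)\cot r-\Delta_gr,\qquad \Delta_{S^n}U=U''+(n-1)\cot r\;U'\quad\hbox{for } U=U(r).$$
The first lemma is the classical comparison theorem with its remainder kept.

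\begin{lemma}\label{comparison}
\begin{enumerate}
\item[(a)] For $0<r<\ell(\xi)$ we have $m\geq 0$ and $J\leq\sin^{n-1}r$.
\item[(b)] If $W_g(p)\neq 0$, there is $\delta\in(0,\frac12)$, smaller than the injectivity radius, such that $\int_{S^{n-1}}mJ\,d\xi\geq c\,r^{n+2}$ for $0<r<\delta$.
\item[(c)] If $U$ is a smooth function of $\cos r$ with $U'\leq 0$ on $[0,\pi]$, and $0\leq\phi\in C^2(M)$, then
$$\int_MU(-\Delta_g\phi)\leq\int_M\phi\,(-\Delta_{S^n}U)-\int_Mm|U'|\phi.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Along the geodesic $\gamma(r)=\exp_p(r\xi)$, let $H$ be the restriction of $\nabla^2r$ to $\dot\gamma^\perp$, written in a parallel frame, and let $H^\circ$ be its trace-free part. With $\mathcal R={\rm Rm}(\cdot,\dot\gamma)\dot\gamma$, we have the Riccati equation and the usual expansion at $r=0$, uniform in $\xi$:
$$H'+H^2+\mathcal R=0,\qquad H=\frac1rI-\frac r3\mathcal R(0)+O(r^2).$$
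Take the trace of the equation, using ${\rm tr}\,H=(n-1)\cot r-m$ and ${\rm tr}\,\mathcal R=n-1$. The result is $m'+2m\cot r=|H^\circ|^2+\frac{m^2}{n-1}$. Since $m=O(r)$ near $0$, it follows that
\begin{equation}\label{riccati}
m(r,\xi)\sin^2r\geq\int_0^r|H^\circ(t,\xi)|^2\sin^2t\,dt\geq 0.
\end{equation}
The quotient $J/\sin^{n-1}r$ tends to $1$ as $r\to0$ and has logarithmic derivative $-m\leq 0$. This proves (a).

Since $g$ is Einstein, the trace-free part of $\mathcal R(0)$ is $W_\xi=W_g(\cdot,\xi)\xi$. Hence $H^\circ=-\frac r3W_\xi+O(r^2)$, and \eqref{riccati} gives $m\geq\frac1{45}|W_\xi|^2r^3-Cr^4$ for small $r$. An algebraic curvature tensor is determined by its sectional curvatures, so $W_g(p)\neq0$ implies $\int_{S^{n-1}}|W_\xi|^2d\xi>0$. As $J=r^{n-1}(1+O(r))$, we obtain (b).

For (c), note that $U$ is Lipschitz on $M$. Integrating by parts on $M$ and then along each ray, we get
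\begin{align*}
\int_MU(-\Delta_g\phi)&=\int_{S^{n-1}}\int_0^{\ell(\xi)}U'\,\partial_r\phi\;J\,dr\,d\xi\\
&=\int_{S^{n-1}}(U'\phi J)\big|_{r=\ell(\xi)}\,d\xi-\int_M\phi\,(U''+U'\Delta_gr).
\end{align*}
The boundary term is nonpositive, and $U''+U'\Delta_gr=\Delta_{S^n}U+m|U'|$.
\end{proof}

\begin{lemma}\label{bubble}
Let $U_0=w^a$ and $U_j=(-\Delta_{S^n}+\kappa_j)U_{j-1}$ for $j=1,2,3$. Then $U_0,U_1,U_2$ are nonincreasing on $[0,\pi]$, $U_3=\Lambda w^{\frac{n+6}{2}}$, and
\begin{equation}\label{tail}
U_0|U_2'|\geq c\,\epsilon^{n-6}r^{7-2n}\quad\hbox{for } \epsilon\leq r\leq\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
Since $A^2-B^2=1$, the function $z=1/w=A-B\cos r$ satisfies $\Delta_{S^n}z=n(A-z)$ and $(z')^2=-1+2Az-z^2$. By the chain rule, for any real $b$,
$$-\Delta_{S^n}w^b=-b(n-1-b)w^b+b(n-2-2b)Aw^{b+1}+b(b+1)w^{b+2}.$$
Set $e_0=w^a$ and $e_i=a(a+1)\cdots(a+i-1)w^{a+i}$. As $n=2a+6$, the case $b=a+i$ becomes
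$$(-\Delta_{S^n}+\kappa_j)e_i=\big(\kappa_j-\kappa_1-i(5-i)\big)e_i+(4-2i)Ae_{i+1}+e_{i+2},$$
where $\kappa_j-\kappa_1=0,4,6$ for $j=1,2,3$. Therefore
\begin{align*}
U_1&=4Ae_1+e_2,\\
U_2&=4A(2Ae_2+e_3)+(-2e_2+e_4)=(8A^2-2)e_2+4Ae_3+e_4,\\
U_3&=(8A^2-2)e_4+4A(-2Ae_4+e_5)+(2e_4-4Ae_5+e_6)=e_6=\Lambda w^{\frac{n+6}{2}}.
\end{align*}
Now $A\geq 1$ and $w'=-Bw^2\sin r\leq 0$, so $U_0,U_1,U_2$ are nonincreasing. Keeping only the first term of $U_2$, we find
$$U_0|U_2'|\geq 6A^2w^a|e_2'|\geq cA^2Bw^{n-3}\sin r.$$
This gives \eqref{tail}, because $A,B\geq c/\epsilon$, and $w\geq c\,\epsilon r^{-2}$ for $r\geq\epsilon$ by \eqref{wsize}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{gain}]
Under the substitution $\tan\frac\theta2=\epsilon^{-1}\tan\frac r2$ we have $\sin\theta=w\sin r$ and $d\theta=w\,dr$. So Lemma \ref{comparison}(a) yields
$$\int_Mw^n\leq\omega_{n-1}\int_0^\pi w^n\sin^{n-1}r\,dr=\omega_{n-1}\int_0^\pi\sin^{n-1}\theta\,d\theta=\omega_n.$$

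Let $\phi\in C^6(M)$ with $P_g\phi\geq0$. By \eqref{mp} and Lemma \ref{bubble}, we may apply Lemma \ref{comparison}(c) to the pairs $(U_0,L_2L_3\phi)$, $(U_1,L_3\phi)$ and $(U_2,\phi)$. Dropping the term with $m\geq0$ in the first two steps, we obtain
\begin{equation}\label{chain}
\int_MU_0P_g\phi\leq\int_MU_1L_2L_3\phi\leq\int_MU_2L_3\phi\leq\int_MU_3\phi-\int_Mm|U_2'|\phi.
\end{equation}
Recall that $P_g\varphi=U_3$. For any smooth $h\geq0$, the choice $\phi=P_g^{-1}h$ in \eqref{chain} gives $\int_MU_0h\leq\int_MU_3\phi=\int_M\varphi h$. Hence $\varphi\geq U_0$. The choice $\phi=\varphi$ now gives
$$E[\varphi]=\int_MU_3\varphi\geq\int_MU_0U_3+\int_Mm|U_2'|\varphi\geq\Lambda\int_Mw^n+\int_{\{\epsilon<r<\delta\}}mU_0|U_2'|.$$
By Lemma \ref{comparison}(b) and \eqref{tail}, the last integral is at least $c\,\epsilon^{n-6}\int_\epsilon^\delta r^{n+2}r^{7-2n}dr$. This is \eqref{gaineq}.
\end{proof}

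\section{$\mathbf{n\geq 10}$ and nonvanishing Weyl tensor}\label{sec3}

We keep the normalizations of section \ref{sec2}, and define
$$Y_f=\inf_{0<u\in C^6(M)}\frac{E[u]}{\big(\int_Mfu^{2^\sharp}\big)^{2/2^\sharp}},\qquad Y_6(S^n)=\Lambda\,\omega_n^{\frac6n}.$$
The second number enters through the sharp Hardy-Littlewood-Sobolev inequality of Lieb \cite{lieb}, which we quote in the following form.

\begin{lemma}\label{hls}
Let $G(y)=2^{-7}\pi^{-\frac n2}\Gamma(\frac n2-3)|y|^{6-n}$ be the fundamental solution of $(-\Delta)^3$ in $\mathbb R^n$, $n\geq7$. Then
$$Y_6(S^n)\,\|G*h\|_{2^\sharp}\leq\|h\|_{\frac{2n}{n+6}}\quad\hbox{for all } h\in L^{\frac{2n}{n+6}}(\mathbb R^n).$$
\end{lemma}

Indeed, Lieb's constant for the kernel $|y|^{6-n}$ is $\frac{2\pi^{n/2-3}}{\Gamma(n/2+3)}\big(\frac{\Gamma(n)}{\Gamma(n/2)}\big)^{6/n}$, while $\Lambda=\frac{\Gamma(n/2+3)}{\Gamma(n/2-3)}$ and $\omega_n=(4\pi)^{n/2}\frac{\Gamma(n/2)}{\Gamma(n)}$.

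\begin{proposition}\label{aubin}
Under the hypotheses of Theorem \ref{main}, $Y_f<Y_6(S^n)$.
\end{proposition}

\begin{proof}
Let $\varphi$ be given by \eqref{test}. H\"older's inequality with exponents $2^\sharp$, $2$ and $\frac n3$ shows that
$$E[\varphi]=\Lambda\int_Mw^{\frac n2+3}\varphi\leq\Lambda\Big(\int_Mf\varphi^{2^\sharp}\Big)^{1/2^\sharp}\Big(\int_Mf^{-2/2^\sharp}w^n\Big)^{1/2}\Big(\int_Mw^n\Big)^{3/n}.$$
We square this and use $\int_Mw^n\leq\omega_n$ to get
$$Y_f\leq\frac{E[\varphi]}{\big(\int_Mf\varphi^{2^\sharp}\big)^{2/2^\sharp}}\leq Y_6(S^n)\,\frac{\Lambda\int_Mf^{-2/2^\sharp}w^n}{E[\varphi]}.$$
By \eqref{gaineq}, the last fraction is less than $1$ for small $\epsilon$, provided that
\begin{equation}\label{goal}
\int_M\big(f^{-2/2^\sharp}-1\big)w^n=o\Big(\epsilon^{n-6}\int_\epsilon^\delta r^{9-n}dr\Big)\quad\hbox{as } \epsilon\to0.
\end{equation}
Whenever $1-f=O(r^\beta)$ with $0<\beta<n$, Lemma \ref{comparison}(a) and \eqref{wsize} bound the left hand side by
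$$C\int_0^\infty\Big(\frac{\epsilon}{\epsilon^2+r^2}\Big)^nr^{\beta+n-1}dr\leq C\epsilon^\beta.$$

If $n\geq11$, then \eqref{vanish} and $\nabla f(p)=0$ allow $\beta=5$, while $\epsilon^{n-6}\int_\epsilon^\delta r^{9-n}dr\geq c\,\epsilon^4$ for $\epsilon<\delta/2$.

If $n=10$, then $\nabla^2f(p)$ is negative semidefinite and trace-free, hence zero. The cubic Taylor term of $f$ at $p$ is then odd and nonpositive, so it vanishes too. Thus we may take $\beta=4$, while $\epsilon^{n-6}\int_\epsilon^\delta r^{9-n}dr=\epsilon^4\log(\delta/\epsilon)$.

In both cases \eqref{goal} holds.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{aubin} and the next result.

\begin{theorem}\label{exist}
Let $(M^n,g)$ be closed, with $n\geq7$ and ${\rm Ric}_g=(n-1)g$. Let $f$ be smooth and positive with $\max_Mf=1$. If $Y_f<Y_6(S^n)$, then \eqref{Qeq} has a smooth solution.
\end{theorem}

\begin{proof}
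For $2<s<2^\sharp$ put
$$\lambda_s=\inf\Big\{E[u];\ u\in H^3(M),\ \int_Mfu_+^s=1\Big\},\qquad u_+=\max\{u,0\}.$$
Since $H^3(M)\hookrightarrow L^s(M)$ is compact, the infimum is attained by some $u_s$. It is a weak solution of $P_gu_s=\lambda_sf(u_s)_+^{s-1}$, with $\lambda_s=E[u_s]>0$. By Lemma \ref{reg} below, $u_s$ is smooth and positive. Testing with multiples of a fixed positive function shows that $\limsup_{s\to2^\sharp}\lambda_s\leq Y_f$. Choose $s_i\uparrow2^\sharp$ such that $\lambda_i:=\lambda_{s_i}\to\lambda$, where $0\leq\lambda<Y_6(S^n)$, and write $u_i=u_{s_i}$.

We claim that $K_i=\max_Mu_i=u_i(x_i)$ is bounded. If not, we pass to a subsequence with $K_i\to\infty$ and $x_i\to x_0$. Identify $T_{x_i}M$ isometrically with $\mathbb R^n$, and set
$$\rho_i=K_i^{-\frac{s_i-2}{6}},\quad\Phi_i(y)=\exp_{x_i}(\rho_iy),\quad g_i=\rho_i^{-2}\Phi_i^*g,\quad v_i=K_i^{-1}u_i\circ\Phi_i.$$
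Then $\rho_i\to0$, the metrics $g_i$ converge in $C^\infty_{\rm loc}(\mathbb R^n)$ to the Euclidean metric, and $0<v_i\leq v_i(0)=1$. On each ball $B_R$ we have, for large $i$,
$$\prod_{j=1}^3\big(-\Delta_{g_i}+\rho_i^2\kappa_j\big)v_i=\lambda_i\,(f\circ\Phi_i)\,v_i^{s_i-1}$$
and
$$\int_{B_R}(f\circ\Phi_i)\,v_i^{s_i}\,d\mu_{g_i}\leq K_i^{-s_i}\rho_i^{-n}=K_i^{\frac{n-6}{6}(s_i-2^\sharp)}\leq1.$$
Both $v_i$ and the right hand side of its equation are uniformly bounded. The interior $L^t$ estimates of \cite{adn} therefore bound $v_i$ in $W^{6,t}_{\rm loc}$ for every $t<\infty$. A subsequence converges in $C^5_{\rm loc}$ to some $v\geq0$ with
$$v(0)=1,\qquad f(x_0)\int_{\mathbb R^n}v^{2^\sharp}dy\leq1,\qquad(-\Delta)^3v=h:=\lambda f(x_0)v^{2^\sharp-1}$$
in the sense of distributions. Here $h\in L^{\frac{2n}{n+6}}$, so $v-G*h$ lies in $L^{2^\sharp}$ and is annihilated by $\Delta^3$. Its Fourier transform is supported at the origin. Hence it is a polynomial in $L^{2^\sharp}$, that is, zero. Lemma \ref{hls} now gives $Y_6(S^n)\|v\|_{2^\sharp}\leq\lambda f(x_0)\|v\|_{2^\sharp}^{2^\sharp-1}$. Since $v\not\equiv0$, we arrive at
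$$Y_6(S^n)\leq\lambda f(x_0)\|v\|_{2^\sharp}^{2^\sharp-2}\leq\lambda f(x_0)^{2/2^\sharp}\leq\lambda.$$
This contradiction proves the claim.

It follows that $P_gu_i$ is uniformly bounded, so $u_i$ is bounded in $W^{6,t}(M)$ for all $t<\infty$. A subsequence converges in $C^5(M)$ to some $u\geq0$ with $\int_Mfu^{2^\sharp}=1$, which is a weak solution of $P_gu=\lambda fu^{2^\sharp-1}$. In particular $\lambda=E[u]>0$. By Lemma \ref{reg}, $u$ is smooth and positive, and $\lambda^{1/(2^\sharp-2)}u$ solves \eqref{Qeq}.
\end{proof}

It remains to prove the regularity statement used above.

\begin{lemma}\label{reg}
Let $u\in H^3(M)\setminus\{0\}$ be a weak solution of $P_gu=\lambda fu_+^{s-1}$, where $\lambda>0$ and $2<s\leq2^\sharp$. If $s<2^\sharp$, or if $u$ is bounded, then $u$ is smooth and positive.
\end{lemma}

\begin{proof}
Let $s<2^\sharp$, so that $\sigma:=\frac6n-\frac{s-2}{2^\sharp}>0$. Suppose that $u\in L^t$ for some $t\geq2^\sharp$, as is true for $t=2^\sharp$. The equation gives $u\in W^{6,\frac t{s-1}}$. By the Sobolev embedding, either $u$ lies in every $L^{t'}$ with $t'<\infty$, or $u\in L^{t'}$ with
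$$\frac1{t'}=\frac{s-1}{t}-\frac6n\leq\frac1t-\sigma.$$
After finitely many steps we find $u\in L^t$ for all $t<\infty$. The same is obviously true if $u$ is bounded.

In either case $u\in W^{6,t}$ for all $t<\infty$. So the right hand side of the equation is H\"older continuous, and $u\in C^6(M)$. Then $u>0$ by \eqref{mp}, and repeated use of the Schauder estimates gives $u\in C^\infty(M)$.
\end{proof}

\begin{remark}
For $n=7,8,9$ we have $\epsilon^{n-6}\int_\epsilon^\delta r^{9-n}dr\geq c\,\epsilon^{n-6}$ when $\epsilon<\delta/2$. In the proof of Proposition \ref{aubin} one may always take $\beta=2$, and $\beta=4$ if $\Delta_gf(p)=0$. Thus Theorem \ref{main} also holds for $n=7$ with \eqref{vanish} omitted, and for $n=8,9$ with \eqref{vanish} replaced by $\Delta_gf(p)=0$. In these dimensions the result of \cite{mv} assumes instead that the mass of $P_g$ at $p$ is positive.
\end{remark}

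\end{document}
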